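\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\mods}{\mathsf{mod}\,}
\newcommand{\tors}{\mathsf{tors}\,}
\newcommand{\Filt}{\mathsf{Filt}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\tc}{\mathsf{T}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\jir}{\mathrm{jir}}
\newcommand{\lperp}[1]{{}^{\perp}{#1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
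\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Hrt}{\mathcal{H}}
\newcommand{\Sb}{\mathcal{S}}
\newcommand{\wt}{\widetilde}

\title{Universality for finite intervals in lattices of torsion classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a finite-dimensional algebra over a field $K$. Every finite interval in the lattice of torsion classes of $\Lambda$ is semidistributive, and we ask which finite semidistributive lattices arise in this way. We show that this question is as hard as solving polynomial equations. For every system of polynomial equations over $\mathbb{Z}$, we construct a finite lattice which arises over an algebraically closed field $K$ if and only if the system has a solution in $K$. In particular, there are lattices which arise in exactly one characteristic. The proof encodes a configuration of vectors in a finite interval of support $\tau$-tilting modules, and then recovers the vectors from the abstract lattice as classes in a group $\Ext^2$. We deduce that the lattices which arise over $\mathbb{C}$ cannot be described by finitely many forbidden intervals. Finally, we give a gentle algebra whose $\tau$-perpendicular subcategories are not ordered by inclusion, which disproves a conjecture of Buan and Hanson.
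\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 2009, Ingalls and Thomas showed that the torsion classes of a Dynkin quiver form a Cambrian lattice \cite{IT}. Five years later, Mizuno obtained the weak order of a simply laced Weyl group from the corresponding preprojective algebra \cite{mizuno}. In both cases the lattice does not depend on the ground field, and it had been studied by combinatorialists before its algebraic meaning was known. Many properties of these examples hold for every finite-dimensional algebra $\Lambda$. The lattice $\tors\Lambda$ of torsion classes is semidistributive \cite{GM,DIRRT}, its completely join-irreducible elements correspond to bricks \cite{BCZ,DIRRT}, and its $\kappa$-map records which bricks admit nonzero morphisms between them \cite{BTZ}. Reading, Speyer, and Thomas proved that every finite semidistributive lattice is governed by a relation which behaves in the same way \cite{RST}.

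These results began a program of translating representation theory into lattice theory. Enomoto recovered the lattice of wide subcategories from $\tors\Lambda$ \cite{enomoto}. Barnard and Hanson defined $\kappa^d$-exceptional sequences in any finite semidistributive lattice, by a recursion which passes to smaller and smaller intervals, and showed that they specialize to $\tau$-exceptional sequences \cite{BH}. Kaipel then recovered the $\tau$-cluster morphism category of a $\tau$-tilting finite algebra from its lattice \cite{kaipel}.

It is natural to ask how far this translation goes: can one say, in terms of the lattice alone, which finite semidistributive lattices come from algebras? Luo and Wei showed that a distributive lattice of torsion classes is Boolean \cite{LW}. Aoki, Higashitani, Iyama, Kase, and Mizuno posed the parallel problem for $g$-vector fans and solved it in rank two, where every complete sign-coherent fan occurs \cite{AHIKM}.

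The main goal of this paper is to answer the question for intervals. We call a finite lattice \emph{$K$-realizable} if it is isomorphic to an interval in $\tors\Lambda$ for some finite-dimensional $K$-algebra $\Lambda$. (If $K$ is not algebraically closed, we also require the bricks labeling the interval to have endomorphism ring $K$.) Our first result says that realizability can express any system of polynomial equations.

\begin{thmIntro}[Theorem~\ref{thm:universal}]\label{thm:A}
Let $f_1,\ldots,f_r\in\mathbb{Z}[x_1,\ldots,x_n]$. There is a finite semidistributive lattice $L$ such that, for every algebraically closed field $K$, the lattice $L$ is $K$-realizable if and only if $f_1,\ldots,f_r$ have a common zero in $K^n$.
\end{thmIntro}

For example, for each prime $p$ there is a finite lattice which is realizable in characteristic $p$ and in no other. We know of no earlier example in which realizability depends on the characteristic. Thus no list of lattice-theoretic conditions which is independent of the field can characterize the finite intervals of torsion classes.

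Theorem~\ref{thm:A} is modeled on Mn\"ev's universality theorem for matroids \cite{mnev}, which we use in its proof. The new ingredient is an exact translation between vector configurations and lattices. A \emph{configuration} $\N$ consists of points in three classes, together with a list of those triples, one point from each class, which are to be linearly dependent (Definition~\ref{def:config}).

\begin{thmIntro}[Theorem~\ref{thm:main}]\label{thm:B}
To every configuration $\N$ one can attach an explicit finite semidistributive lattice $L(\N)$ such that, for every field $K$, the following are equivalent.
\begin{enumerate}
\item $\N$ can be represented by vectors over $K$.
\item $L(\N)$ is $K$-realizable.
\item $L(\N)$ is $K$-realizable as an interval $[\U,\mods\Lambda]$ which consists of functorially finite torsion classes.
\end{enumerate}
\end{thmIntro}

By \cite{AIR}, the intervals in (3) are intervals of support $\tau$-tilting modules. The lattice $L(\N)$ has polynomial size, so Theorem~\ref{thm:B} also transfers hardness results from matroid theory (Corollary~\ref{cor:hard}).

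Our next result shows that the obstruction is not local, even over a fixed field. Recall from \cite{BH} that an interval is \emph{nuclear} if its top element is the join of its atoms. These are the intervals through which a $\kappa^d$-exceptional sequence passes.

\begin{thmIntro}[Theorem~\ref{thm:local}]\label{thm:C}
For every $N$, there is a finite semidistributive lattice which is not $\mathbb{C}$-realizable, but in which
\begin{enumerate}
\item every interval with at most $N$ elements is $\mathbb{C}$-realizable, and
\item every nuclear interval is the lattice of torsion classes of a representation-finite $\mathbb{C}$-algebra.
\end{enumerate}
\end{thmIntro}

This is in the spirit of V\'amos's work on axioms for representable matroids \cite{vamos}.

Our last result is independent of the others. The poset studied in \cite{BH} is the set of $\tau$-perpendicular subcategories, where $\V\leq_\tau\W$ means that $\V$ is $\tau$-perpendicular in $\W$. For $\tau$-tilting finite algebras this is the inclusion order. Buan and Hanson conjectured that the same holds for every algebra \cite[Conjecture~6.8]{BuH}, and the conjecture is repeated in \cite[Section~4.1]{BH}.

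\begin{thmIntro}[Theorem~\ref{thm:gentle}]\label{thm:D}
Over every field, there is a gentle algebra with four simple modules for which $\leq_\tau$ is not the inclusion order.
\end{thmIntro}

We stress that Theorems~\ref{thm:A}--\ref{thm:C} concern finite \emph{intervals}. The algebras we construct are in general $\tau$-tilting infinite, and we do not settle the corresponding question for the whole lattice of a $\tau$-tilting finite algebra. We return to this in Section~\ref{sec:discussion}.

\section{Semidistributive lattices and intervals of torsion classes}\label{sec:background}

In this section we recall the facts about lattices and torsion classes which we need. We then show that membership in a wide subcategory can be tested using only morphisms between bricks.

\subsection{Finite semidistributive lattices}

Let $L$ be a finite semidistributive lattice and let $\jir(L)$ be its set of join-irreducible elements. For $j\in\jir(L)$, let $j_*$ be the element covered by $j$, and let $\kappa(j)$ be the largest element whose meet with $j$ is $j_*$. The \emph{label} of a cover relation $x\lessdot y$ is the smallest $j$ with $x\vee j=y$; it lies in $\jir(L)$.

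\begin{notation}
For $i,j\in\jir(L)$, we write $i\to j$ if $i\not\leq\kappa(j)$. We call $i$ and $j$ \emph{orthogonal} if $i\not\to j$ and $j\not\to i$.
\end{notation}

\begin{theorem}\label{thm:RST}
Let $L$ be a finite semidistributive lattice.
\begin{enumerate}
\item \cite[Theorem~1.2]{RST} $L$ is determined up to isomorphism by $(\jir(L),\to)$.
\item \cite{barnard}, \cite[Theorem~C]{BH} Taking joins is a bijection from the sets of pairwise orthogonal join-irreducible elements to $L$.
\end{enumerate}
\end{theorem}

A congruence \emph{contracts} a cover relation if it identifies its two ends. The following facts are standard; see \cite[Section~9-5]{reading} and \cite[Section~6]{RST}.

\begin{proposition}\label{prop:quotient}
Let $\pi:L\to L'$ be the quotient of a finite semidistributive lattice by a congruence.
\begin{enumerate}
\item Whether a cover relation is contracted depends only on its label. The lattice $L'$ is semidistributive, and $\pi$ identifies the uncontracted labels with $\jir(L')$, preserving $\to$. An uncontracted cover relation is sent to a cover relation with the same label.
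\item $\pi$ maps each interval $[x,y]$ onto $[\pi x,\pi y]$. This map is an isomorphism if no cover relation in $[x,y]$ is contracted.
\item If $x$ is the largest element of its congruence class, then $\pi$ maps the upper covers of $x$ bijectively to those of $\pi x$.
\end{enumerate}
\end{proposition}

\subsection{Hearts and bricks}

Let $\Lambda$ be a finite-dimensional $K$-algebra. We write $\tors\Lambda$ for the lattice of torsion classes in $\mods\Lambda$, and $\tc(\mathcal{C})$ for the smallest torsion class containing $\mathcal{C}$. The symbols $\mathcal{C}^\perp$ and $\lperp{\mathcal{C}}$ denote Hom-perpendicular subcategories, and $\Filt(\mathcal{C})$ consists of the modules with a finite filtration whose factors lie in $\mathcal{C}$. A \emph{brick} is a module whose endomorphism ring is a division ring, and a \emph{semibrick} is a set of pairwise Hom-orthogonal bricks. We consider modules up to isomorphism.

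The \emph{heart} of an interval $[\U,\T]$ in $\tors\Lambda$ is $\Hrt=\U^\perp\cap\T$. It is closed under extensions. The first two items below are from \cite[Section~3]{DIRRT} and \cite{BCZ,BTZ}, in the form given in \cite[Sections~2, 3.3, and~7.1]{BH}.

\begin{theorem}\label{thm:heart}
Let $[\U,\T]$ be an interval in $\tors\Lambda$ with heart $\Hrt$.
\begin{enumerate}
\item The interval is finite if and only if $\Hrt$ contains finitely many bricks. In this case it is semidistributive, $B\mapsto\U\vee\tc(B)$ is a bijection from the bricks of $\Hrt$ to $\jir[\U,\T]$, and $\kappa(\U\vee\tc(B))=\T\cap\lperp{B}$. Under this bijection, $B\to C$ if and only if $\Hom_\Lambda(B,C)\neq0$.
\item The heart of a cover relation contains exactly one brick, and this brick is its label.
\item \cite[Theorems~4.2 and~5.2]{AP} If the interval is finite and nuclear, then $\Hrt=\Filt(\Sb)$, where $\Sb$ is the semibrick of labels of its atoms. Moreover, $[\U,\T]$ is isomorphic to the lattice of torsion classes of the abelian category $\Hrt$.
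\end{enumerate}
\end{theorem}

\begin{definition}
A finite lattice is \emph{$K$-realizable} if it is isomorphic to an interval $[\U,\T]$ in $\tors\Lambda$, for some finite-dimensional $K$-algebra $\Lambda$, such that every brick in $\U^\perp\cap\T$ has endomorphism ring $K$.
\end{definition}

The condition on endomorphism rings is automatic when $K$ is algebraically closed. Every interval in a $K$-realizable lattice is $K$-realizable.

\begin{lemma}\label{lem:witness}
Let $\Hrt$ be the heart of $[\U,\T]$, let $\T'\in[\U,\T]$, and let $Z\in\Hrt$.
\begin{enumerate}
\item If $Z\notin(\T')^\perp$, then some submodule of $Z$ is a brick in $\Hrt\cap\T'$.
\item If $Z\notin\T'$, then some quotient of $Z$ is a brick in $\Hrt\cap(\T')^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the nonzero endomorphisms of a nonzero module, choose one whose image has least dimension. This image is a brick, and it is both a submodule and a quotient. Apply this to the $\T'$-torsion submodule $tZ$ for (1), and to $Z/tZ$ for (2).
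\end{proof}

The next lemma is a variant of the description of wide subcategories by the $\kappa$-map in \cite{enomoto,BH}. We need the extra information that the bricks appearing in it are quotients or submodules.

\begin{lemma}\label{lem:filt}
Let $\Hrt$ be the heart of $[\U,\T]$, let $\Sb\subseteq\Hrt$ be a semibrick, and let $Z\in\Hrt$. If $Z\notin\Filt(\Sb)$, then $\Hrt$ contains a brick $W$ such that either
\begin{enumerate}
\item $W$ is a quotient of $Z$ and $\Hom_\Lambda(\Sb,W)=0$, or
\item $W$ is a submodule of $Z$ and $\Hom_\Lambda(W,\Sb)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\T'=\U\vee\tc(\Sb)$ and $\U'=\T\cap\lperp{\Sb}$. If there is no such $W$, then $Z\in\T'\cap(\U')^\perp$ by Lemma~\ref{lem:witness}. We show by induction on dimension that every nonzero $Z\in\T'\cap(\U')^\perp$ lies in $\Filt(\Sb)$.

Since $Z$ lies in $\T$ but not in $\U'$, there is a nonzero map $f:Z\to S$ with $S\in\Sb$. Choose a filtration $0=Z_0\subseteq\cdots\subseteq Z_m=Z$ in which each factor lies in $\U$ or is a quotient of a member of $\Sb$. Let $i$ be least with $f(Z_i)\neq0$. The induced map $Z_i/Z_{i-1}\to S$ is nonzero, so its source is not in $\U$. Hence the source is a quotient of some $S'\in\Sb$, and the composite $S'\to S$ is nonzero, hence an isomorphism. It follows that $Z_i/Z_{i-1}\to S$ is an isomorphism. Therefore $f$ is surjective and $\ker f$ is an extension of $Z/Z_i$ by $Z_{i-1}$. So $\ker f\in\T'\cap(\U')^\perp$, and the induction applies.
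\end{proof}

\section{Configurations and their algebras}\label{sec:algebras}

In this section we attach two algebras to a family of vectors. The first, $\Gamma$, has bricks which detect dependent triples, but it usually has infinitely many other bricks as well. The second, $\Lambda$, has a torsion-free class in which only the useful bricks survive.

\begin{definition}\label{def:config}
Let $P=P_1\sqcup P_2\sqcup P_3$ be a finite set of \emph{points}, divided into three nonempty totally ordered \emph{classes}. We write $p\prec q$ if $p$ and $q$ lie in the same class and $p$ is smaller.
\begin{enumerate}
\item A \emph{transversal} is a subset of $P$ with at most one point in each class. It is \emph{full} if it has three points.
\item A \emph{configuration} on $P$ is a set $\N$ of full transversals.
\item A \emph{representation} of $\N$ over $K$ is a family $(v_p)_{p\in P}$ in a finite-dimensional $K$-vector space $V$ such that, for every transversal $I$, the family $(v_p)_{p\in I}$ is linearly dependent if and only if $I\in\N$.
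\end{enumerate}
\end{definition}

No condition is placed on two vectors from the same class.

\begin{example}\label{ex:config}
The following configurations are representable over every field.
\begin{enumerate}
\item The set $\N_{\max}$ of all full transversals. Give the points of the three classes the vectors $e_1$, $e_2$, and $e_1+e_2$, respectively.
\item The empty configuration. Use linearly independent vectors.
\item A configuration $\{I\}$. Use $e_1,e_2,e_1+e_2$ on $I$, and new basis vectors elsewhere.
\end{enumerate}
\end{example}

For the rest of this section we fix a representation $(v_p)$ of a configuration $\N$ over $K$. We regard modules as quiver representations and compose arrows from right to left.

\subsection{The algebra $\Gamma$}

The quiver of $\Gamma$ has vertex set $\{a\}\sqcup P\sqcup\{c\}$, and arrows $\beta_p:a\to p$ and $\gamma_p:p\to c$ for each $p\in P$. Its relations are
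\begin{equation}\label{eq:linear}
\sum_{p\in P}\varphi(v_p)\,\gamma_p\beta_p=0\qquad\text{for all }\varphi\in V^*.
\end{equation}
The \emph{support} of a $\Gamma$-module $X$ is the set of $p\in P$ with $X_p\neq0$. For a transversal $I$, let $\Gamma_I$ be the quotient of $\Gamma$ whose modules are those with support contained in $I$.

\begin{definition}\label{def:symbols}
We define the following $\Gamma$-modules.
\begin{enumerate}
\item For $p\in P$, let $S_p$ be the simple module at $p$.
\item For a transversal $I$, possibly empty, let $A_I$ be $K$ at each vertex of $\{a\}\cup I$ and zero elsewhere, with $\beta_p=1$ for $p\in I$. Define $C_I$ dually on $I\cup\{c\}$.
\item For a full transversal $I$, let $A'_I$ be $K^2$ at $a$, $K$ at each point of $I$, and zero elsewhere, where the three maps $\beta_p$ have three distinct lines as kernels. Define $C'_I$ dually.
\item For $I\in\N$, choose a relation $\sum_{p\in I}\lambda_pv_p=0$. It is unique up to scaling, and all $\lambda_p$ are nonzero. Let $E_I$ be $K$ at each vertex of $\{a\}\cup I\cup\{c\}$ and zero elsewhere, with $\beta_p=1$ and $\gamma_p=\lambda_p$ for $p\in I$.
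\end{enumerate}
We write $\J(\N)$ for the set of the \emph{symbols} $S_p$, $A_I$, $A'_I$, $C_I$, $C'_I$, $E_I$ just listed. This set, and the supports of its members, are defined whether or not $\N$ is representable.
\end{definition}

\begin{table}[ht]
\small
\[
\begin{array}{c|cccccc}
X\backslash Y&A_J&A'_J&E_J&S_q&C_J&C'_J\\\hline
A_I&J\subseteq I&|J\setminus I|\leq1&-&-&-&-\\
A'_I&J\subseteq I,\ |J|\leq1&I=J&-&-&-&-\\
E_I&J\subseteq I&|J\setminus I|\leq1&I=J&-&-&-\\
S_p&p\in J&p\in J&-&p=q&-&-\\
C_I&I\cap J\neq\emptyset&I\cap J\neq\emptyset&I\subseteq J&q\in I&I\subseteq J&I\subseteq J,\ |I|\leq1\\
C'_I&I\cap J\neq\emptyset&I\cap J\neq\emptyset&|I\setminus J|\leq1&q\in I&|I\setminus J|\leq1&I=J
\end{array}
\]
\caption{The condition for $\Hom_\Gamma(X,Y)\neq0$. A dash means that this never happens.}\label{table}
\end{table}

\begin{lemma}\label{lem:core}
\leavevmode
\begin{enumerate}
\item For a transversal $I$, the indecomposable $\Gamma_I$-modules are the members of $\J(\N)$ with support contained in $I$. Each has endomorphism ring $K$.
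\item For $X,Y\in\J(\N)$, we have $\Hom_\Gamma(X,Y)\neq0$ exactly as shown in Table~\ref{table}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On a $\Gamma_I$-module $X$, the relations \eqref{eq:linear} say that $\sum_{p\in I}v_p\otimes\gamma_p\beta_p=0$. If $I\notin\N$, this means that each $\gamma_p\beta_p$ is zero. If $I\in\N$, it means that $\gamma_p\beta_p=\lambda_p\omega$ for a single map $\omega:X_a\to X_c$. In that case $E_I$ is both the projective $\Gamma_I$-module at $a$ and the injective one at $c$. If $\omega\neq0$, there are therefore maps $E_I\to X\to E_I$ whose composite is nonzero at $c$. The composite is an isomorphism, so $E_I$ is a direct summand of $X$.

Now suppose that each $\gamma_p\beta_p$ vanishes. Choosing a complement of $\mathrm{im}\,\beta_p$ in each $X_p$ splits $X$ into a module which vanishes at $c$ and a module which vanishes at $a$. These are representations of quivers of type $D_4$ or smaller, and Gabriel's theorem gives the list.

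(2) Let $X$ be $A_I$ or $A'_I$. A morphism $X\to Y$ is the same as a linear map $f:X_a\to Y_a$ such that, for all $p\in P$, we have $\gamma_p\beta_pf=0$ and $\beta_pf$ vanishes on the kernel of $\beta_p$ in $X_a$. This forces $f=0$ unless $Y$ is $A_J$ or $A'_J$. For $p\in J$, the map $\beta_p$ is injective on $A_J$, while its kernels on $A'_J$ are three distinct lines. The first two rows follow. For instance, let $f:A'_I\to A'_J$ and $q\in J\setminus I$. The image of $f$ lies in the line $\ker\beta_q$, on which the other two maps $\beta_r$ with $r\in J$ are injective. So $f$ vanishes on the kernels of both of these maps in $(A'_I)_a$, and $f=0$.

The third row follows from $\Hom_\Gamma(E_I,Y)=\{y\in Y_a\mid\beta_py=0\text{ for }p\notin I\}$, and the fourth from $\Hom_\Gamma(S_p,Y)=\ker\gamma_p$. A morphism from $C_I$ or $C'_I$ to $A_J$ or $A'_J$ can be nonzero only at points of $I\cap J$, and each such point $p$ gives one which factors through $S_p$. The remaining entries are dual to entries already computed.
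\end{proof}

\subsection{The algebra $\Lambda$}

If $p$ is not the least point of its class, we denote its predecessor by $p^-$. The quiver of $\Lambda$ is obtained from that of $\Gamma$ by adding an arrow $\alpha_p:p\to a$ for each such $p$. The relations of $\Lambda$ are \eqref{eq:linear} together with
\begin{equation}\label{eq:zero}
\beta_q\alpha_p=0\quad\text{for }q\neq p^-,\qquad\qquad\gamma_{p^-}\beta_{p^-}\alpha_p=0.
\end{equation}
A nonzero path which passes through $a$ moves down one of the classes, so $\Lambda$ is finite-dimensional. We put $\delta_p=\beta_{p^-}\alpha_p:p\to p^-$ and define
\[
\F=\{X\in\mods\Lambda\mid\text{every }\delta_p\text{ is injective on }X\}.
\]
This subcategory is closed under submodules and extensions, so it is a torsion-free class. It is the heart of the interval $[\lperp{\F},\mods\Lambda]$.

The next lemma is the reason for adding the arrows $\alpha_p$. It shows that a module in $\F$ which makes use of two points of one class is not a brick.

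\begin{lemma}\label{lem:extra}
Let $X,Y\in\F$. Suppose that $\delta_p:X_p\to X_{p^-}$ is not surjective and that $Y_p\neq0$. Then there is a nonzero morphism $X\to Y$ which vanishes at the vertex $p$.
\end{lemma}

\begin{proof}
Let $G$ be the uniserial module with basis $g_q\in G_q$ and $g'_q\in G_a$, for $q\prec p$, on which $\beta_qg'_q=g_q$, $\alpha_qg_q=g'_{q^-}$, and all other arrows act on basis vectors by zero. Choose $0\neq y\in Y_p$. By \eqref{eq:zero} and the injectivity of the maps $\delta_q$, the submodule of $Y$ generated by $\alpha_py$ is isomorphic to $G$. Since $G_p=0$, it suffices to find a nonzero morphism $f:X\to G$.

Let $o$ be the least point in the class of $p$. For $q\preceq p$, let $d_q:X_q\to X_o$ be the composite of the maps $\delta$. As $d_p$ is not surjective, there is a nonzero functional $\psi$ on $X_o$ with $\psi d_p=0$. Define
\[
f(x)=\psi(d_qx)\,g_q\quad(x\in X_q,\ q\prec p),\qquad\qquad f(x)=\sum_{q\prec p}\psi(d_q\beta_qx)\,g'_q\quad(x\in X_a),
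\]
and let $f$ be zero at all other vertices. Clearly $f$ is nonzero at $o$ and commutes with every $\beta_q$ and $\gamma_q$. Let $x\in X_r$. By \eqref{eq:zero}, $f(\alpha_rx)$ equals $\psi(d_rx)g'_{r^-}$ if $r\preceq p$, and is zero otherwise. This equals $\alpha_rf(x)$ in all cases, using $\psi d_p=0$ when $r=p$.
\end{proof}

\begin{notation}
For a transversal $I$, let $I^-$ be the set of points $q$ with $q\prec p$ for some $p\in I$. Let $\W_I\subseteq\F$ consist of the modules $X$ such that $X_q=0$ for all points $q\notin I\cup I^-$, and $\delta_q$ is bijective for all $q\in I\cup I^-$ for which it is defined. This is a wide subcategory of $\mods\Lambda$.
\end{notation}

Given a $\Gamma_I$-module $M$, we define $\wt M\in\W_I$ as follows. Put $\wt M_c=M_c$, put $\wt M_q=M_p$ whenever $q\preceq p\in I$, and put
\[
\wt M_a=M_a\oplus\bigoplus_{q\in I^-}\wt M_q.
\]
For $p\in I$, the maps $\beta_p$ and $\gamma_p$ are those of $M$, with $\beta_p$ extended by zero. For $q=r^-\in I^-$, the map $\alpha_r$ is the inclusion of the summand $\wt M_q$, the map $\beta_q$ is the projection onto it, and $\gamma_q=0$. The module $\wt M$ does not depend on the choice of a transversal $I$ containing the support of $M$.

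\begin{example}
Let $P_1=\{p\prec p'\}$. Then $\wt S_p$ is simple, $\wt A_{\{p\}}$ is uniserial with factors $a,p$, and $\wt S_{p'}$ is uniserial with factors $p',a,p$, listed from the top. So $\wt S_p\subset\wt A_{\{p\}}\subset\wt S_{p'}$, although $S_p$ and $S_{p'}$ are orthogonal over $\Gamma$.
\end{example}

\begin{lemma}\label{lem:equivalence}
The functor $M\mapsto\wt M$ is an exact equivalence $\mods\Gamma_I\to\W_I$.
\end{lemma}

\begin{proof}
Let $X\in\W_I$ and put $M_a=\bigcap_{q\in I^-}\ker\beta_q\subseteq X_a$. For $q,r^-\in I^-$, the map $\beta_q\alpha_r$ is bijective if $q=r^-$ and is zero otherwise. Hence
\[
X_a=M_a\oplus\bigoplus_{r^-\in I^-}\alpha_r(X_r),
\]
and this decomposition is natural in $X$. By \eqref{eq:zero}, the maps $\beta_p$ with $p\in I$ vanish on each $\alpha_r(X_r)$, and $\gamma_q=0$ for $q\in I^-$. So $M_a$, the spaces $X_p$ for $p\in I$, and $X_c$ form a $\Gamma_I$-module $M$, and $X$ is naturally isomorphic to $\wt M$. This gives an inverse functor.
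\end{proof}

\begin{definition}\label{def:arrow}
For symbols $X$ and $Y$, we write $X\to Y$ if either the condition in Table~\ref{table} holds, or $p\prec q$ for some $p$ in the support of $X$ and some $q$ in the support of $Y$.
\end{definition}

This relation does not involve the field or the vectors.

\begin{proposition}\label{prop:bricks}
The bricks in $\F$ are the modules $\wt X$ for $X\in\J(\N)$. Each has endomorphism ring $K$, and $\Hom_\Lambda(\wt X,\wt Y)\neq0$ if and only if $X\to Y$.
\end{proposition}

\begin{proof}
Let $B\in\F$ be a brick. If $B_p\neq0$ and $\delta_p$ is not surjective, then Lemma~\ref{lem:extra} gives a nonzero endomorphism of $B$ which vanishes at $p$, a contradiction. So $B\in\W_I$, where $I$ consists of the largest point of each class at which $B$ is nonzero. The first two claims now follow from Lemmas~\ref{lem:core} and~\ref{lem:equivalence}.

Let $X$ and $Y$ have supports $I$ and $J$. Suppose that $p\prec q$ for some $p\in I$ and $q\in J$. Then Lemma~\ref{lem:extra}, applied to the successor of $p$, gives a nonzero morphism $\wt X\to\wt Y$.

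Suppose that there are no such $p$ and $q$, and let $f:\wt X\to\wt Y$ be a morphism. On a class which contains a point $p\in I\cap J$, the map $f$ is determined by $f_p$. On any other class it vanishes: either $I$ misses the class, or its point $p\in I$ has $\wt Y_p=0$, and the other spaces of $\wt X$ in the class are images of $\wt X_p$. In particular, $\beta_qf(x)=f(\beta_qx)=0$ for all $x\in X_a$ and $q\in J^-$, so $f(X_a)\subseteq Y_a$. Thus $f$ restricts to a morphism of $\Gamma$-modules $X\to Y$, which determines $f$. Conversely, a morphism $g:X\to Y$ extends to $\wt X\to\wt Y$: use $g_p$ on every copy of $X_p$ for $p\in I\cap J$, and zero on the copies of $X_p$ for $p\in I\setminus J$. Hence $\Hom_\Lambda(\wt X,\wt Y)\cong\Hom_\Gamma(X,Y)$, and Lemma~\ref{lem:core}(2) completes the proof.
\end{proof}

\begin{lemma}\label{lem:maximal}
Let $I\in\N$. If $\wt E_I$ is a submodule or a quotient of a brick $B\in\F$, then $B=\wt E_I$.
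\end{lemma}

\begin{proof}
For each $p\in I$, the path $\gamma_p\beta_p$ acts nontrivially on $\wt E_I$, and hence on $B$. No other brick in Proposition~\ref{prop:bricks} has this property.
\end{proof}

\section{The lattice of a configuration}\label{sec:lattice}

We now define $L(\N)$ for every configuration, whether or not it is representable. All of these lattices are quotients of a single interval of torsion classes.

\begin{proposition}\label{prop:lattice}
For every configuration $\N$ on $P$, there is a finite semidistributive lattice $L(\N)$, unique up to isomorphism, with $(\jir(L(\N)),\to)\cong(\J(\N),\to)$. Moreover:
\begin{enumerate}
\item If $\N'\subseteq\N$, then $L(\N')$ is the quotient of $L(\N)$ which contracts exactly the labels $E_I$ with $I\in\N\setminus\N'$.
\item If $\N$ is representable over $K$, then $L(\N)\cong[\lperp{\F},\mods\Lambda]$ in the notation of Section~\ref{sec:algebras}. Every member of this interval is functorially finite.
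\end{enumerate}
\end{proposition}

\begin{proof}
Uniqueness is Theorem~\ref{thm:RST}(1). If $\N$ is representable, then Theorem~\ref{thm:heart}(1) and Proposition~\ref{prop:bricks} show that $[\lperp{\F},\mods\Lambda]$ is a finite lattice with the required relation. By \cite[Theorem~3.1]{DIJ}, a torsion class properly contained in a functorially finite torsion class $\T$ is contained in a functorially finite lower cover of $\T$. Starting from $\mods\Lambda$ and using that the interval is finite, we obtain (2).

For existence in general, choose a representation of $\N_{\max}$ over some field (Example~\ref{ex:config}), and let $L_{\max}$ be the resulting interval. For $\T,\T'\in L_{\max}$, write $\T\equiv_\N\T'$ if $\T$ and $\T'$ contain the same bricks $\wt X$ with $X\in\J(\N)$. Let $X\in\J(\N)$. By Lemma~\ref{lem:maximal}, every brick in $\F$ which is a submodule or a quotient of $\wt X$ again has its symbol in $\J(\N)$. So Lemma~\ref{lem:witness} gives
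\begin{align*}
\wt X\in\T^\perp&\iff\text{there is no }Y\in\J(\N)\text{ with }\wt Y\in\T\text{ and }Y\to X,\\
\wt X\in\T&\iff\text{there is no }Y\in\J(\N)\text{ with }\wt Y\in\T^\perp\text{ and }X\to Y.
\end{align*}
Hence $\T\equiv_\N\T'$ if and only if $\T^\perp$ and $(\T')^\perp$ contain the same bricks $\wt X$ with $X\in\J(\N)$. Meets are intersections of torsion classes, and joins correspond to intersections of torsion-free classes. Therefore $\equiv_\N$ is a congruence.

Let $\T\lessdot\T'$ have label $\wt Z$. If $Z\in\J(\N)$, this cover relation is not contracted. Otherwise $Z=E_I$ with $I\notin\N$. Any brick of $\F$ in $\T'\setminus\T$ has $\wt Z$ as a quotient, by Lemma~\ref{lem:witness} and Theorem~\ref{thm:heart}(2), and so equals $\wt Z$ by Lemma~\ref{lem:maximal}. Thus the cover relation is contracted. By Proposition~\ref{prop:quotient}(1), the quotient of $L_{\max}$ by $\equiv_\N$ has the required relation. Item (1) follows because $\equiv_{\N'}$ is coarser than $\equiv_\N$.
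\end{proof}

\begin{corollary}\label{cor:size}
The lattice $L(\N)$ has $O(|P_1||P_2||P_3|)$ elements, and it can be computed from $\N$ in polynomial time.
\end{corollary}

\begin{proof}
By Definition~\ref{def:arrow}, the supports of pairwise orthogonal symbols lie in a common full transversal. At most $22$ symbols have support in a given full transversal. So Theorem~\ref{thm:RST}(2) lists the elements of $L(\N)$ and gives the bound. For two such sets of symbols, $\bigvee\Sb\leq\bigvee\Sb'$ if and only if every symbol which receives an arrow from $\Sb$ receives one from $\Sb'$.
\end{proof}

\section{Recovering a configuration from its lattice}\label{sec:recover}

In this section we prove Theorem~\ref{thm:B}. Suppose that $L(\N)$ is $K$-realizable, and fix an interval which realizes it, over an arbitrary finite-dimensional $K$-algebra $R$. By Theorem~\ref{thm:heart}(1), the bricks in its heart $\Hrt$ can be written as $B(X)$ for $X\in\J(\N)$, in such a way that
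\[
\Hom_R(B(X),B(Y))\neq0\iff X\to Y.
\]
We know nothing else about $R$. Our task is to produce vectors from these bricks, and the first step is to identify some extensions between them.

\begin{lemma}\label{lem:transfer}
Let $X,Y,Z\in\J(\N)$, with $X$ and $Y$ orthogonal. Then $B(Z)\in\Filt(B(X),B(Y))$ if and only if $\wt Z\in\Filt(\wt X,\wt Y)$, where the latter modules come from any representation of $\N_{\max}$.
\end{lemma}

\begin{proof}
We show that both statements are equivalent to the following condition.
\begin{itemize}
\item[$(*)$] For every $W\in\J(\N)$: if $Z\to W$, then $X\to W$ or $Y\to W$; and if $W\to Z$, then $W\to X$ or $W\to Y$.
\end{itemize}
Each of the two statements clearly implies $(*)$. If $B(Z)\notin\Filt(B(X),B(Y))$, then Lemma~\ref{lem:filt} gives a brick $B(W)$ which violates $(*)$. If $\wt Z\notin\Filt(\wt X,\wt Y)$, the same lemma gives a brick $\wt W$ with $W\in\J(\N_{\max})$. This brick is a quotient or a submodule of $\wt Z$, so $W\in\J(\N)$ by Lemma~\ref{lem:maximal}, and again $(*)$ fails.
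\end{proof}

\begin{lemma}\label{lem:ext}
In each of the following cases, $\Ext^1_R(B(X),B(Y))$ is one-dimensional and the middle term of a nonsplit extension is $B(Z)$.
\begin{enumerate}
\item $(X,Y,Z)=(A_J,\,S_p,\,A_{J\cup\{p\}})$, where $p\notin J$ and $J\cup\{p\}$ is a transversal.
\item $(X,Y,Z)=(S_p,\,C_\emptyset,\,C_{\{p\}})$, where $p\in P$.
\item $(X,Y,Z)=(A_I,\,C_\emptyset,\,E_I)$, where $I\in\N$.
\end{enumerate}
If $I$ is a transversal which is not in $\N$, then $\Ext^1_R(B(A_I),B(C_\emptyset))=0$.
\end{lemma}

\begin{proof}
In every case $X$ and $Y$ are orthogonal, and their supports lie in one transversal. By Lemmas~\ref{lem:transfer} and~\ref{lem:equivalence}, we can find the bricks in $\Filt(B(X),B(Y))$ by working with $\Gamma$-modules. Comparing dimension vectors in Definition~\ref{def:symbols}, we see that in cases (1)--(3) these bricks are exactly $B(X)$, $B(Y)$, and $B(Z)$. For $(X,Y)=(A_I,C_\emptyset)$ with $I\notin\N$, they are only $B(X)$ and $B(Y)$.

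Consider a nonsplit extension $0\to B(Y)\to G\to B(X)\to0$. Since $B(X)$ and $B(Y)$ are orthogonal, any morphism between two such middle terms preserves the submodule $B(Y)$, and it acts by scalars on the two ends. It follows that $G$ is a brick, and that two classes with isomorphic middle terms are proportional. The brick $G$ lies in $\Filt(B(X),B(Y))$ and is neither $B(X)$ nor $B(Y)$. This proves the last claim. In cases (1)--(3), it shows that $G\cong B(Z)$ and that $\Ext^1_R(B(X),B(Y))$ has dimension at most one.

Suppose that this group vanishes in one of the cases (1)--(3). Then we can reorder a filtration of $B(Z)$ so that the factors $B(Y)$ are at the top. Since $Z\not\to Y$, there are no such factors, so $B(Z)\in\Filt(B(X))$. But the only brick in $\Filt(B(X))$ is $B(X)$, a contradiction.
\end{proof}

We are now ready to prove the main technical result.

\begin{theorem}[Theorem~\ref{thm:B}]\label{thm:main}
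Let $\N$ be a configuration and let $K$ be a field. The following are equivalent.
\begin{enumerate}
\item $\N$ is representable over $K$.
\item $L(\N)$ is $K$-realizable.
\item $L(\N)$ is $K$-realizable as an interval $[\U,\mods\Lambda]$ which consists of functorially finite torsion classes.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1\implies3)$ follows from Propositions~\ref{prop:bricks} and~\ref{prop:lattice}(2), and $(3\implies2)$ is clear.

$(2\implies1)$: We keep the notation of this section, and abbreviate $A=B(A_\emptyset)$, $C=B(C_\emptyset)$, and $D_p=B(S_p)$. By Lemma~\ref{lem:ext}, the spaces $\Ext^1_R(A,D_p)$ and $\Ext^1_R(D_p,C)$ are one-dimensional. Choose generators $\xi_p$ and $\eta_p$ of them, and form the Yoneda products
\[
v_p=\eta_p\,\xi_p\in\Ext^2_R(A,C).
\]
We claim that these vectors represent $\N$.

For a transversal $I$, let
\begin{equation}\label{eq:G}
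0\to\bigoplus_{p\in I}D_p\to G_I\to A\to0
\end{equation}
be the extension with class $(\xi_p)_{p\in I}$. We first show by induction on $|I|$ that $G_I\cong B(A_I)$. This is clear for $I=\emptyset$. If $I=J\sqcup\{p\}$, then $G_I$ is an extension of $G_J$ by $D_p$, whose class is the pullback of $\xi_p$ along $G_J\to A$. The pullback map $\Ext^1_R(A,D_p)\to\Ext^1_R(G_J,D_p)$ is injective, because $\Hom_R(D_q,D_p)=0$ for $q\in J$. So the extension does not split, and $G_I\cong B(A_I)$ by Lemma~\ref{lem:ext}(1).

Now apply $\Hom_R(-,C)$ to \eqref{eq:G}. The last claim of Lemma~\ref{lem:ext}, for the empty transversal, gives $\Ext^1_R(A,C)=0$. We therefore obtain an exact sequence
\[
0\to\Ext^1_R(B(A_I),C)\to\bigoplus_{p\in I}K\eta_p\to\Ext^2_R(A,C),
\]
in which the last map sends $\eta_p$ to $v_p$, up to a common sign. Thus $(v_p)_{p\in I}$ is linearly dependent if and only if $\Ext^1_R(B(A_I),C)\neq0$. By Lemma~\ref{lem:ext}, this happens if and only if $I\in\N$.
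\end{proof}

\section{Universality and the failure of local criteria}\label{sec:universal}

In this section we deduce Theorems~\ref{thm:A} and~\ref{thm:C}. We refer to \cite{oxley} for background on matroids.

\subsection{Matroids}

Let $M$ be a simple matroid of rank three. Its \emph{lines} are its flats of rank two. We define a configuration $\N_M$ as follows. The class $P_1$ is the ground set of $M$. For each line $\ell$, the class $P_2$ has a point $x_\ell$ and the class $P_3$ has a point $y_\ell$. We order each class arbitrarily and put
\[
\N_M=\bigl\{\{e,x_\ell,y_\ell\}\mid\ell\text{ is a line and }e\in\ell\bigr\}.
\]

\begin{proposition}\label{prop:matroid}
Let $K$ be an infinite field. Then $L(\N_M)$ is $K$-realizable if and only if $M$ is representable over $K$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to compare representations of $M$ and of $\N_M$.

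Let $(v_e)$ represent $M$ in $K^3$, and let $V_\ell$ be the plane spanned by a line $\ell$. For $\ell\neq\ell'$ and any $e$, the function $\det(v_e,-,-)$ is not identically zero on $V_\ell\times V_{\ell'}$, since otherwise both planes would contain $v_e$ and have the same image in $K^3/Kv_e$. So if we choose the vectors of $x_\ell$ and $y_\ell$ generically in $V_\ell$, then all transversals with at most two points are independent, and $\{e,x_\ell,y_{\ell'}\}$ is dependent exactly when $\ell=\ell'$ and $e\in\ell$.

Conversely, let $(v_p)$ represent $\N_M$ in a space $V$, and let $V_\ell$ be the plane spanned by the vectors of $x_\ell$ and $y_\ell$. Then $v_e\neq0$, and $v_e\in V_\ell$ if and only if $e\in\ell$. For $e\neq f$, some line contains $e$ but not $f$, so $v_e$ and $v_f$ are independent. They therefore span $V_\ell$, where $\ell$ is the line through $e$ and $f$. Hence three of the vectors $v_e$ are dependent exactly when the corresponding points are collinear in $M$. A generic linear map $V\to K^3$ preserves this property and gives a representation of $M$.
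\end{proof}

We use Mn\"ev's universality theorem in the following form. It is the statement about geometric points contained in \cite[Th\'eor\`eme~I.14]{lafforgue}; see also \cite{mnev,LV}.

\begin{theorem}\label{thm:mnev}
Let $f_1,\ldots,f_r\in\mathbb{Z}[x_1,\ldots,x_n]$. There is a simple matroid of rank three which is representable over an algebraically closed field $K$ if and only if $f_1,\ldots,f_r$ have a common zero in $K^n$.
\end{theorem}

\begin{theorem}[Theorem~\ref{thm:A}]\label{thm:universal}
Let $f_1,\ldots,f_r\in\mathbb{Z}[x_1,\ldots,x_n]$. There is a finite semidistributive lattice which is $K$-realizable, for an algebraically closed field $K$, if and only if $f_1,\ldots,f_r$ have a common zero in $K^n$.
\end{theorem}

\begin{proof}
Take $L(\N_M)$ for the matroid $M$ of Theorem~\ref{thm:mnev}, and apply Proposition~\ref{prop:matroid}.
\end{proof}

\begin{example}\label{ex:plane}
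The following examples do not need Theorem~\ref{thm:mnev}. Let $K$ be an infinite field.
\begin{enumerate}
\item If $M$ is the projective plane over $\mathbb{F}_p$, then $L(\N_M)$ is $K$-realizable if and only if $K$ has characteristic $p$.
\item If $M$ is the non-Fano matroid, then $L(\N_M)$ is $K$-realizable if and only if $K$ does not have characteristic $2$.
\item If $M$ is the non-Pappus matroid, then $L(\N_M)$ is never $K$-realizable.
\end{enumerate}
\end{example}

\begin{corollary}\label{cor:hard}
Deciding whether a finite lattice is $\mathbb{R}$-realizable is hard for the existential theory of the reals, and in particular is NP-hard. An algorithm which decides $\mathbb{Q}$-realizability would give one which decides whether a polynomial equation has a rational solution.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:size} and Proposition~\ref{prop:matroid}, representability of simple matroids of rank three reduces to realizability in polynomial time. The corresponding statements for these matroids are proved in \cite{KMM} and \cite{sturmfels}, respectively.
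\end{proof}

\subsection{Small intervals and nuclear intervals}

We begin with an observation which follows at once from Propositions~\ref{prop:lattice}(1) and~\ref{prop:quotient}(2).

\begin{lemma}\label{lem:shrink}
Let $[x,y]$ be an interval in $L(\N)$. Suppose that $\N'\subseteq\N$ contains every $I$ for which $E_I$ labels a cover relation in $[x,y]$. Then the quotient map sends $[x,y]$ isomorphically onto an interval in $L(\N')$.
\end{lemma}

\begin{proposition}\label{prop:nuclear}
Let $\N$ be any configuration and let $K$ be any field. Every nuclear interval in $L(\N)$ is isomorphic to the lattice of torsion classes of a representation-finite $K$-algebra.
\end{proposition}

\begin{proof}
Let $[x,y]$ be nuclear, and let $\Sb$ be the set of labels of its atoms. Regard $L(\N)$ as a quotient of $L_{\max}$, and let $\T$ be the largest element above $x$ in the sense of the quotient map, that is, the largest element of the congruence class $x$. By Proposition~\ref{prop:quotient}(3), the atoms lift to upper covers of $\T$ with the same labels. Let $\T'$ be their join. By Theorem~\ref{thm:heart}(3), the heart of $[\T,\T']$ is filtered by the pairwise orthogonal bricks $\wt X$ with $X\in\Sb$. Their supports lie in a full transversal $I$, so this heart is contained in $\W_I$. Since $[\T,\T']$ maps onto $[x,y]$, every label in $[x,y]$ has support contained in $I$.

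By Lemma~\ref{lem:shrink}, $[x,y]$ is isomorphic to an interval in $L(\N\cap\{I\})$ with the same labels. The configuration $\N\cap\{I\}$ is representable over $K$ by Example~\ref{ex:config}. So by Theorem~\ref{thm:heart}(3), $[x,y]$ is the lattice of torsion classes of a wide subcategory of the corresponding category $\W_I\simeq\mods\Gamma_I$. The algebra $\Gamma_I$ is representation-finite by Lemma~\ref{lem:core}, and so each of its wide subcategories is the module category of a representation-finite $K$-algebra.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:C}]\label{thm:local}
For every $N$, there is a finite semidistributive lattice $L$ which is not $\mathbb{C}$-realizable, such that every interval of $L$ with at most $N$ elements is $\mathbb{C}$-realizable, and every nuclear interval of $L$ is the lattice of torsion classes of a representation-finite $\mathbb{C}$-algebra. In particular, the $\mathbb{C}$-realizable lattices are not characterized by finitely many forbidden intervals.
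\end{theorem}

\begin{proof}
There are finitely many configurations with at most $3N$ points, and the representability of each is a first-order sentence in the language of fields. By the Lefschetz principle, there is a prime $p$ such that each of them which is representable over $\overline{\mathbb{F}}_p$ is also representable over $\mathbb{C}$. Let $\N=\N_M$, where $M$ is the projective plane over $\mathbb{F}_p$, and let $L=L(\N)$. This lattice is not $\mathbb{C}$-realizable by Example~\ref{ex:plane}, and Proposition~\ref{prop:nuclear} gives the claim about nuclear intervals.

Let $[x,y]$ have at most $N$ elements. Its labels correspond to its join-irreducible elements, so there are fewer than $N$ of them. Choose a set $P'\subseteq P$ of at most $3N$ points which meets every class and contains each $I$ for which $E_I$ is a label. Put $\N'=\{I\in\N\mid I\subseteq P'\}$. As a configuration on $P'$, it is representable over $\overline{\mathbb{F}}_p$, and hence over $\mathbb{C}$. Giving the points outside $P'$ new basis vectors, we see that it is also representable over $\mathbb{C}$ as a configuration on $P$. By Lemma~\ref{lem:shrink} and Theorem~\ref{thm:main}, the interval $[x,y]$ is $\mathbb{C}$-realizable.

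Finally, a forbidden interval is itself not $\mathbb{C}$-realizable. Given a finite list of them, choose $N$ to exceed their sizes. Then $L$ contains none of them.
\end{proof}

\section{The order on $\tau$-perpendicular subcategories}\label{sec:gentle}

In this section we prove Theorem~\ref{thm:D}. Let $\W$ be a wide subcategory which is equivalent to the module category of a finite-dimensional algebra, and let $M\in\W$ satisfy $\Hom(M,\tau_\W M)=0$. Following Jasso \cite{jasso}, we call $\W\cap M^\perp\cap\lperp{(\tau_\W M)}$ a \emph{$\tau$-perpendicular subcategory} of $\W$. We need three facts.
\begin{enumerate}
\item \cite[Proposition~2.4]{AIR} Let $P_1\to P_0\to M\to0$ be a minimal projective presentation. Then $\Hom(X,\tau M)=0$ if and only if $\Hom(P_0,X)\to\Hom(P_1,X)$ is surjective.
\item \cite[Corollary~6.7]{BuH} A $\tau$-perpendicular subcategory of a $\tau$-perpendicular subcategory of $\W$ is $\tau$-perpendicular in $\W$.
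\item \cite{BST,yurikusa} Every $\tau$-perpendicular subcategory of $\W$ is the category of $\theta$-semistable objects of $\W$, for some linear form $\theta$ on $K_0(\W)$.
\end{enumerate}
Suppose that an arrow $\alpha:i\to j$ is the only nonzero path from $i$ to $j$ in a bound quiver. The cokernel $M$ of the corresponding map of projectives has $M_j=0$. So (1) shows that $M$ is $\tau$-rigid, and that the modules on which $\alpha$ is invertible form a $\tau$-perpendicular subcategory.

\begin{theorem}[Theorem~\ref{thm:D}]\label{thm:gentle}
Let $\Lambda$ be the gentle algebra with quiver
\[
\begin{tikzcd}
1\arrow[r,"\alpha"]\arrow[rr,bend right=35,"\beta'"']&2\arrow[r,"\beta"]&3\arrow[r,shift left=1,"\gamma"]\arrow[r,shift right=1,"\gamma'"']&4
\end{tikzcd}
\]
and relations $\gamma\beta'=0=\gamma'\beta$. Let $\W$ consist of the modules on which $\alpha$ is invertible. Let $B$ be the module which is $K$ at every vertex, with $\alpha=\beta=\gamma=1$ and $\beta'=\gamma'=0$. Then $\add(B)\subseteq\W$ are both $\tau$-perpendicular in $\mods\Lambda$, but $\add(B)$ is not $\tau$-perpendicular in $\W$.
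\end{theorem}

\begin{proof}
The observation above applies to $\alpha$, so $\W$ is $\tau$-perpendicular. It also applies to $\beta$. If $\beta$ is invertible, then $\gamma'=0$, and we obtain the representations of a quiver with two arrows $\beta\alpha$ and $\beta'$ from $1$ to $3$, one arrow $\gamma$ from $3$ to $4$, and the relation $\gamma\beta'=0$. Now the observation applies to $\gamma$. If $\gamma$ is invertible, then $\beta'=0$, and we obtain the representations of the single arrow $\beta\alpha$. Inverting this arrow leaves $\add(B)$. By (2), $\add(B)$ is $\tau$-perpendicular in $\mods\Lambda$.

Let $B'$ be $K$ at every vertex, with $\alpha=\beta'=\gamma'=1$ and $\beta=\gamma=0$. As objects of $\W$, both $B$ and $B'$ are uniserial of length three, with the same composition factors in the same order. So for every linear form $\theta$ on $K_0(\W)$, the module $B$ is $\theta$-semistable if and only if $B'$ is. Since $B'\notin\add(B)$, fact (3) shows that $\add(B)$ is not $\tau$-perpendicular in $\W$.
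\end{proof}

\section{Discussion and future work}\label{sec:discussion}

Theorem~\ref{thm:main} places a limit on the translation of $\tau$-tilting theory into lattice theory. By Proposition~\ref{prop:nuclear}, every nuclear interval of $L(\N)$ comes from a representation-finite algebra, over any field. Whether these intervals fit together inside a single algebra is decided by linear relations in $\Ext^2$, and these can encode arbitrary polynomial equations.

The main question we leave open is whether the same happens for the whole lattice of a $\tau$-tilting finite algebra. Our construction does not answer it. As soon as $P$ has four points, the algebra $\Lambda$ has a quotient of type $\wt D_4$, and the resulting infinite family of bricks is only kept outside the interval. Is there a finite lattice which is isomorphic to $\tors\Lambda$ for an algebra over one algebraically closed field, but for no algebra over another? The analogous question for $g$-vector fans has a negative answer in rank two by \cite{AHIKM}, and we do not know the answer in any higher rank.

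\end{document}
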